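\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}


\begin{document}
\title{Complete Progression-Free Sets of Square-Root Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of an abelian group with no 3-term arithmetic progression is \textit{complete} if adding any further element creates one. In a group $G$ of odd order, such a set has more than $\sqrt{2|G|/3}$ elements. This order of magnitude is known to be attained in cyclic groups and in certain vector spaces, but the best bound for $\F_p^n$ with $p$ an arbitrary fixed odd prime exceeds it by a factor of $n^{1+\varepsilon}$. By transferring the product of near-modular sets from Stanley sequences to group extensions, we prove that every abelian group of odd order contains a complete set of size at most $C\sqrt{|G|}$, where $C$ is an absolute constant. The case of vector spaces resolves a problem of Csajb\'ok and Nagy.
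\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
All groups in this paper are abelian, and $\Z_n$ denotes the cyclic group of order $n$. Elements $x,y,z$ of a group form an arithmetic progression (AP) if $x+z=2y$, and the AP is trivial if $x=y=z$. A set is \textit{3-free} if all of its APs are trivial. In a group of odd order, the three terms of a nontrivial AP are distinct.

\begin{defn}
Let $G$ be a group of odd order. A 3-free subset of $G$ is \textit{complete} if no larger 3-free subset contains it. We write $a(G)$ for the least size of a complete 3-free subset of $G$.
\end{defn}

\begin{remark}
Two distinct elements extend to a 3-element AP in at most three ways. A complete set $A$ therefore satisfies $|G|-|A|\le 3\binom{|A|}{2}$, and so $a(G)>\sqrt{2|G|/3}$.
\end{remark}

Csajb\'ok and Nagy \cite{CN25} studied $a(G)$ for groups of odd order, with an emphasis on vector spaces, where the question is a relative of the classical problem of finding small complete caps. They matched the lower bound up to a constant for several families, such as $\F_q^2$ when $-2$ is a nonsquare in $\F_q$, and they raised the following problem.

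\begin{prob}[Problem 5.1, \cite{CN25}; see also \cite{CN26}]\label{prob:CN}
Is there an absolute constant $C$ such that $a(V)\le C\sqrt{|V|}$ for every finite vector space $V$ of odd characteristic?
\end{prob}

In characteristic $3$, Grace and Voloch \cite{GV26} gave an algebraic construction of the desired size. Csajb\'ok and Nagy subsequently settled the corresponding question for cyclic groups, and came within a logarithmic power of Problem \ref{prob:CN} in each fixed characteristic.

\begin{thm}[Theorem 1.2, \cite{CN26}]
Every cyclic group $\Z_m$ of odd order satisfies $a(\Z_m)<2\sqrt m$.
\end{thm}

\begin{thm}[Theorem 1.3, \cite{CN26}]
For each odd prime $p$ and each $\varepsilon>0$ there is a constant $C_{p,\varepsilon}$ such that $a(\F_p^n)\le C_{p,\varepsilon}\,n^{1+\varepsilon}p^{n/2}$ for all $n\ge1$.
\end{thm}

Their cyclic theorem also covers even $m$, for progressions with distinct terms. For vector spaces, even the bound $a(\F_p^n)\le C_p\,p^{n/2}$ with a constant depending on $p$ is left open in \cite{CN26}. We answer Problem \ref{prob:CN} affirmatively, and we do so for all groups of odd order.

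\begin{thm}\label{thm:main1}
There is an absolute constant $C$ such that every abelian group $G$ of odd order satisfies $a(G)\le C\sqrt{|G|}$.
\end{thm}

The proof is completed at the end of Section \ref{sect:general}. Our method comes from the work of Moy, Sawhney, and Stoner \cite{MSS17} on characters of Stanley sequences, which rests on the modular sets of \cite{MR16} and the near-modular sets of \cite{S17}. Their key idea is that the elements of a progression-free set covering all residues modulo $N$ can be moved by arbitrary multiples of $N$ without disturbing products of such sets. Any resulting overflow is absorbed by taking further products with $\{0,1\}$. The following notion plays the part of a modular set in a general group.

\begin{defn}
An element $z$ is \textit{covered} by $x$ and $y$ if $z=2y-x$, where $x=y$ is allowed. A subset $A$ of a finite group $G$ is \textit{full} in $G$ if $A$ is 3-free and every element of $G$ is covered by two elements of $A$. We let $\rho(G)$ be the least value of $|A|/\sqrt{|G|}$ over full sets $A$ in $G$, with $\rho(G)=\infty$ if there are none.
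\end{defn}

These are the complete $(2,-1)$-avoiding sets of \cite{CN25,CN26}. A full set is complete, and it remains full after a translation or an automorphism. Some groups, such as $\Z_5$, have no full set. We will show that only finitely many groups of odd order fail to have one, and that $\rho$ is bounded on all the others.

We close this section with the product of \cite[Section 1]{MSS17}, in which a subgroup now takes the place of $N\Z$. The case of direct products appears in \cite[Proposition 2.3]{CN25}. It matters for us that the representatives in $A$ may be chosen freely.

\begin{lemma}\label{lemma:product}
Let $H$ be a subgroup of a finite group $G$. Suppose that $B$ is full in $H$ and that $A\subseteq G$ maps bijectively onto a full set in $G/H$. Then $A+B$ is full in $G$ and has size $|A||B|$. In particular, $\rho(G)\le\rho(H)\rho(G/H)$.
\end{lemma}

\begin{proof}
There are three things to verify.
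\begin{itemize}
\item The elements of $A$ lie in distinct cosets of $H$, so $|A+B|=|A||B|$.
\item Suppose that $x_A+x_B$, $y_A+y_B$, $z_A+z_B$ form an AP. Reducing modulo $H$ gives $x_A=y_A=z_A$. Then $x_B,y_B,z_B$ form an AP in $B$, so they are equal as well.
\item Given $z\in G$, choose $x_A,y_A\in A$ with $z-(2y_A-x_A)\in H$. This difference is covered by some $x_B,y_B\in B$, and then $x_A+x_B$ and $y_A+y_B$ cover $z$.\qedhere
\end{itemize}
\end{proof}

\section{Groups of Bounded Rank}\label{sect:bounded}
The \textit{rank} of a finite group is the least number of elements that generate it. We begin by showing that a cyclic factor can be exchanged for any sufficiently large one at a bounded cost. The argument combines the absorption of overflow in \cite[Section 2]{MSS17} with the reduction of an interval modulo $n$ in \cite[Section 3]{CN26}.

\begin{lemma}\label{lemma:exchange}
Let $J$ be a finite group, and let $M$ and $n$ be positive integers with $n\ge756M$. Then $\rho(J\times\Z_n)\le3\rho(J\times\Z_M)$. In particular, $\rho(\Z_n)\le3$ for all $n\ge756$.
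\end{lemma}

\begin{proof}
Let $B$ be a full set in $J\times\Z_M$. Every term of the sequence
\[27,\ 36,\ 48,\ 64,\ 81,\ 4\cdot27,\ 4\cdot36,\ 4\cdot48,\ \ldots\]
has the form $3^i4^j$ with $i\le4$, and consecutive terms have ratio at most $4/3$. Since $756=28\cdot27$, there is a largest term $s=3^i4^j$ with $28sM\le n$. Setting $M'=sM$, we have
\[28M'\le n\le38M'.\]
The set $\{0,1\}$ is full in both $\Z_3$ and $\Z_4$. By Lemma \ref{lemma:product}, the group $J\times\Z_{M'}$ therefore has a full set of size $2^{i+j}|B|$. Let $B'\subseteq J\times\{0,\ldots,M'-1\}$ represent it.

The set $D=\{0,1\}+\{0,3\}+\{0,9\}$ is 3-free in $\Z$ and covers every integer in $[-13,26]$. We claim that the image of
\[A=B'+\{(0,M'd)\mid d\in D\}\subseteq J\times\{0,\ldots,14M'-1\}\]
is full in $J\times\Z_n$. For $x,y,z\in A$, the second coordinate of $x-2y+z$ has absolute value less than $28M'\le n$. An AP in the image thus comes from an AP in $A$. Its three $B'$-parts agree, by reduction modulo $M'$, and then its three $D$-parts agree.

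Now let $g\in J$ and let $z$ be an integer with $-12M'\le z\le26M'$. There are $x,y\in B'$ and $c\in\Z$ with $2y-x=(g,z-cM')$. Since $-M'<z-cM'<2M'$, we have $-13\le c\le26$. Hence $D$ covers $c$ and $A$ covers $(g,z)$. These values of $z$ include every residue modulo $n$, which proves the claim. Finally,
\[|A|=8\cdot2^{i+j}|B|=8\left(\frac2{\sqrt3}\right)^i\sqrt s\,|B|\le\frac{8\cdot16}{9\sqrt{28}}\sqrt{\frac nM}\,|B|\le3\sqrt{\frac nM}\,|B|.\]
The last assertion of the lemma is the case in which $J$ is trivial and $M=1$.
\end{proof}

\begin{lemma}\label{lemma:boundedrank}
There is a constant $n_0$ such that $\rho(G)\le3^{27}$ for every finite group $G$ of rank at most $27$ and exponent at least $n_0$.
\end{lemma}

\begin{proof}
Fix distinct primes $P_1,\ldots,P_{26}>756$ and let $n_0=756P_1\cdots P_{26}$. Write $G=\Z_{d_1}\times\cdots\times\Z_{d_{26}}\times\Z_n$, where $n$ is the exponent. Let $I=\{i\mid d_i<756\}$, $J=\prod_{i\in I}\Z_{d_i}$, and $M=\prod_{i\in I}P_i$. Then $J\times\Z_M\cong\prod_{i\in I}\Z_{d_iP_i}$, so Lemmas \ref{lemma:product} and \ref{lemma:exchange} give
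\[\rho(J\times\Z_n)\le3\rho(J\times\Z_M)\le3^{|I|+1}.\]
Each of the remaining $26-|I|$ cyclic factors has $\rho\le3$, and Lemma \ref{lemma:product} finishes the proof.
\end{proof}

\section{Groups of Large Rank}\label{sect:large}
When the rank is unbounded we cannot afford to lose a constant for each factor of a product. Instead we form two long products $X$ and $Y$, each of which is full only in a proper subgroup. Their factors are staggered so that the sums $2y-x$ with $x\in X$ and $y\in Y$ are all distinct, and hence no loss accumulates. The factors are copies of the elliptic paraboloid, whose fullness is a case of the quadratic graph criterion in \cite[Section 4]{CN26}.

For a finite field $F$ of odd order, fix a nonsquare $\nu\in F$ and let
\[N(x_1,x_2):=x_2^2-\nu x_1^2,\qquad \Gamma_F:=\{(x_1,x_2,N(x_1,x_2))\mid x_1,x_2\in F\}.\]

\begin{lemma}\label{lemma:paraboloid}
The set $\Gamma_F$ is full in $F^3$. Furthermore, if $S\subseteq F$ and $|S|\le|F|/4$, then each point of $F^3\setminus\Gamma_F$ is covered by two points of $\Gamma_F$ whose first coordinates lie outside $S$.
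\end{lemma}

\begin{proof}
Let $z=(w,c)\in F^2\times F$. Points $x,y\in\Gamma_F$ covering $z$ must lie over $w+2d$ and $w+d$ for some $d=(d_1,d_2)\in F^2$. Since $2N(w+d)-N(w+2d)=N(w)-2N(d)$, these points cover $z$ exactly when
\[2N(d)=N(w)-c.\]
As $N$ is the norm form of $F(\sqrt\nu)$, it vanishes only at $0$ and takes each nonzero value $|F|+1$ times. If $z\in\Gamma_F$ then $d=0$, so $\Gamma_F$ is 3-free. Otherwise there are $|F|+1$ solutions $d$, at most two for each value of $d_1$. The requirement that $w_1+2d_1$ and $w_1+d_1$ avoid $S$ excludes at most $4|S|\le|F|$ of them.
\end{proof}

For the rest of this section, $L$ is a nontrivial group of odd order and $m$ is the product of the distinct primes dividing $|L|$. Let
\[K:=L^2,\qquad T:=\Z_m^2,\qquad G_0:=K^4\times T.\]
We write elements of $G_0$ as $(u,v,a,b,t)$ and regard $T$ as a subgroup of $G_0$. Let $H_1$ be the subgroup defined by $v=0$ and $t=0$.

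\begin{lemma}\label{lemma:stagger}
There exist a subgroup $H_2$ with $T\subseteq H_2\subseteq\{u=0\}$, a full set $X$ in $H_1$, and a full set $Y$ in $H_2$, such that $|X|=|Y|=|K|^2$ and the following hold.
\begin{enumerate}[\rm(i)]
\item Every element of $G_0$ has the form $2y-x+\tau$ with $x\in X$, $y\in Y$, and $\tau\in T$.
\item Each element of $H_1\setminus X$ is covered by two elements of $X$ with $u\ne0$. Each element of $H_2\setminus Y$ is covered by two elements of $Y$ with $v\ne0$.
\item The set $Y$ contains $0$ and meets each coset of $T$ at most once, and $X\cap(Y+T)=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat each Sylow subgroup of $L$ and take direct products. This is clear except for (ii). For that part, an element outside the product set lies outside one of its factors; we apply (ii) in that factor and fullness in the others.

So let $L$ be a $p$-group, let $F=\F_{p^2}$, and identify $T$ with the additive group of $F$. A composition series of $L$ yields subgroups
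\[K=K_0\supset K_1\supset\cdots\supset K_\ell=0\]
and isomorphisms $K_{i-1}/K_i\cong F$. For $\alpha\in F$, choose a representative $\sigma_i(\alpha)\in K_{i-1}$ of the corresponding coset, with $\sigma_i(0)=0$. Every $k\in K$ is uniquely a sum $\sum_{i=1}^\ell\sigma_i(k_i)$, and we call $k_1,\ldots,k_\ell\in F$ the \textit{digits} of $k$. With the convention $a_{\ell+1}=t$, define
\begin{align*}
H_2&:=\{(0,v,a,b,t)\mid a\in K_1\},\\
X&:=\{(u,0,a,b,0)\mid b_i=N(u_i,a_i)\text{ for }1\le i\le\ell\},\\
Y&:=\{(0,v,a,b,t)\mid a_1=0\text{ and }a_{i+1}=N(v_i,b_i)\text{ for }1\le i\le\ell\}.
\end{align*}

Let the $i$th \textit{block} of an element of $H_1$ be $(u_i,a_i,b_i)$. The elements whose first $i$ blocks vanish form a subgroup $H^{(i)}\cong K_i^3$, and the $i$th block induces an isomorphism $H^{(i-1)}/H^{(i)}\cong F^3$. We have $X=X_1+\cdots+X_\ell$, where $X_i$ consists of the elements whose $i$th block lies in $\Gamma_F$ and whose other blocks vanish. By Lemmas \ref{lemma:product} and \ref{lemma:paraboloid} and downward induction, $X_{i+1}+\cdots+X_\ell$ is full in $H^{(i)}$. In particular $X$ is full in $H_1$, and $|X|=|F|^{2\ell}=|K|^2$.

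Suppose that $z\in H_1\setminus X$, and that the $i$th block is the first block of $z$ outside $\Gamma_F$. Write $z=s+z'$ with $s\in X_1+\cdots+X_{i-1}$ and $z'\in H^{(i-1)}$. Lemma \ref{lemma:paraboloid} with $S=\{0\}$ gives $x',y'\in X_i$, both with $u_i\ne0$, such that $z'-(2y'-x')\in H^{(i)}$. This difference is covered by some $x'',y''\in X_{i+1}+\cdots+X_\ell$. Then $s+x'+x''$ and $s+y'+y''$ cover $z$, and both have $u\ne0$.

For an element of $H_2$, take the $i$th block to be $(v_i,b_i,a_{i+1})$. When $i<\ell$, the first $i$ blocks vanish exactly on the subgroup given by $v,b\in K_i$ and $a\in K_{i+1}$, and all $\ell$ blocks vanish only at $0$. The blocks again identify the successive quotients with $F^3$, and $Y$ consists of the elements all of whose blocks lie in $\Gamma_F$. The two preceding paragraphs therefore apply to $Y$, with $v$ in place of $u$. This proves that $Y$ is full of size $|K|^2$, and it proves (ii).

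\medskip

For (i), let $u,v,a,b\in K$ be given. We seek $(-u,0,a',b',0)\in X$ and $(0,v/2,a'',b'',t'')\in Y$ with
\[2a''-a'=a,\qquad 2b''-b'=b.\]
Suppose that the first $i-1$ digits of $a',b',a'',b''$ have been chosen so that both equations hold modulo $K_{i-1}$. We choose the $i$th digits in the following order.
\begin{itemize}
\item The definition of $Y$ determines $a''_i$ from $v/2$ and the digits already chosen.
\item There is a unique $a'_i$ for which the first equation holds modulo $K_i$.
\item The definition of $X$ determines $b'_i$ from $-u$ and $a'_i$.
\item Since $p$ is odd, there is a unique $b''_i$ for which the second equation holds modulo $K_i$.
\end{itemize}
After $\ell$ steps both equations hold in $K$, and the definition of $Y$ determines $t''$.

\medskip

For (iii), clearly $0\in X\cap Y$, and on $Y$ the coordinate $t$ is a function of $v$ and $b$. An element of $X\cap(Y+T)$ has $u=v=0$, $t=0$, and $a_1=0$. The relations $b_i=N(0,a_i)$ for $i\le\ell$ and $a_{i+1}=N(0,b_i)$ for $i<\ell$ then force $a=b=0$.
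\end{proof}

Part (i) gives no control over the coordinate $t$. To gain this control we multiply by one more paraboloid, and we move the representatives of its points by elements of $T$. The next lemma specifies how they are moved.

\begin{lemma}\label{lemma:shifts}
Let $q\ge2m^2$ be an odd prime power. There exist full sets $\Gamma,\Gamma'$ in $\F_q^3$, each of size $q^2$, and a map $\psi\colon\Gamma'\to T$ such that the following hold for all $\zeta\in\F_q^3$ and $\tau\in T$.
\begin{enumerate}[\rm(i)]
\item We have $\zeta=2\gamma'-\gamma$ for some $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ with $\psi(\gamma')=\tau$.
\item If $\zeta\notin\Gamma'$, then $\zeta=2\gamma'-\gamma$ for some $\gamma,\gamma'\in\Gamma'$ with $\psi(\gamma)\ne\tau$ and $\psi(\gamma')\ne\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_{\F_q}$ and
\[\Gamma'=\{(y_1,y_2,2N(y_1,y_1+y_2))\mid y_1,y_2\in\F_q\}.\]
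This is the image of $\Gamma$ under the automorphism $(x_1,x_2,x_3)\mapsto(x_1,x_2-x_1,2x_3)$, which preserves the first coordinate. Partition $\F_q$ into sets $S_\tau$, indexed by $\tau\in T$, whose sizes differ by at most $1$. Since $9\le|T|\le q/2$, we have $2\le|S_\tau|\le q/9+1\le q/4$. Set $\psi(y)=\tau$ when $y_1\in S_\tau$. Then (ii) follows from Lemma \ref{lemma:paraboloid}.

For (i), take $\gamma'$ over $(y_1,y_2)$ and $\gamma$ over $(2y_1-\zeta_1,2y_2-\zeta_2)$. It remains to solve
\[4N(y_1,y_1+y_2)-N(2y_1-\zeta_1,2y_2-\zeta_2)=\zeta_3.\]
The terms in $y_2^2$ cancel, and the coefficient of $y_2$ is $8y_1+4\zeta_2$. As $|S_\tau|\ge2$, we may choose $y_1\in S_\tau$ making this coefficient nonzero, and then solve for $y_2$.
\end{proof}

\begin{prop}\label{prop:union}
Let $q\ge2m^2$ be an odd prime power. Then $G_0\times\F_q^3$ has a full set of size at most $2|K|^2q^2$, each of whose elements has $u=0$ or $v=0$. In particular,
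\[\rho(L^8\times\Z_m^2\times\F_q^3)\le\frac{2\sqrt q}{m}.\]
\end{prop}

\begin{proof}
We use the notation of Lemmas \ref{lemma:stagger} and \ref{lemma:shifts}. Let $\wt H_i=H_i\times\F_q^3$, and let
\[\wt X:=X\times\Gamma,\qquad \wt Y:=\{(y+\psi(\gamma),\gamma)\mid y\in Y,\ \gamma\in\Gamma'\}.\]
By Lemma \ref{lemma:product}, these sets are full in $\wt H_1$ and $\wt H_2$ respectively. Define
\[X^*:=\wt X\setminus\wt H_2,\qquad Y^*:=\wt Y\setminus\wt H_1,\qquad Z:=\{(0,\gamma)\mid\gamma\in\Gamma',\ \psi(\gamma)=0\},\]
and let $A=X^*\cup Y^*\cup Z$. Since $Z\subseteq\wt Y$, we have $A\subseteq\wt X\cup\wt Y$. It therefore suffices to prove that $A$ is full.

First we show that $A$ is 3-free. In a group of odd order, a subgroup containing two terms of an AP contains the third. Since $X^*=A\setminus\wt H_2$ and $Y^*=A\setminus\wt H_1$, an AP in $A$ cannot have exactly one term in $X^*$, or exactly one term in $Y^*$. Hence it misses one of these two sets. If it misses $X^*$, it lies in $\wt Y$ and is trivial. If it misses $Y^*$, then its $G_0$-components form an AP in $X$, so they have a common value. The AP lies in $X^*$ if this value is outside $H_2$, and in $Z$ otherwise. In both cases it is trivial.

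\medskip

Now we show that every $z=(g,\zeta)\in G_0\times\F_q^3$ is covered by $A$. There are three possibilities.
\begin{itemize}
\item Case I: $g\notin H_1\cup H_2$.
\item Case II: $g\in H_1$ and $g\notin X\cap H_2$.
\item Case III: $g\in H_2$, and either $g\notin H_1$ or $g\in X$.
\end{itemize}

Case I: By Lemma \ref{lemma:stagger}(i), and because $|T|$ is odd, we can write $g=2(y+\tau)-x$ with $x\in X$, $y\in Y$, and $\tau\in T$. Take $\gamma,\gamma'$ from Lemma \ref{lemma:shifts}(i). Then $(x,\gamma)\in\wt X$ and $(y+\tau,\gamma')\in\wt Y$ cover $z$. If the first point were in $\wt H_2$ then $z$ would be in $\wt H_2$, and if the second were in $\wt H_1$ then $z$ would be in $\wt H_1$. So the points lie in $X^*$ and $Y^*$.

\medskip

Case II: Here $g$ is covered by $X\setminus H_2$. This is trivial if $g\in X$, and it follows from Lemma \ref{lemma:stagger}(ii) otherwise. As $\Gamma$ covers $\zeta$, the set $X^*=(X\setminus H_2)\times\Gamma$ covers $z$.

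\medskip

Case III: Call $\tau\in T$ \textit{bad} if some $y\in Y\cap(g+T)$ has $y+\tau\in H_1$. Since $Y$ meets $g+T$ at most once and $H_1\cap T=0$, at most one $\tau$ is bad. We choose $\gamma,\gamma'\in\Gamma'$ with $2\gamma'-\gamma=\zeta$ as follows. If $\zeta\in\Gamma'$, take $\gamma=\gamma'=\zeta$. Otherwise use Lemma \ref{lemma:shifts}(ii) to ensure that neither $\psi(\gamma)$ nor $\psi(\gamma')$ is bad. Let
\[g'=g-2\psi(\gamma')+\psi(\gamma)\in H_2.\]
Whenever $g'=2y'-y$ with $y,y'\in Y$, the element $z$ is covered by the two points
\begin{equation}\label{eq:pair}
(y+\psi(\gamma),\gamma),\qquad(y'+\psi(\gamma'),\gamma').
\end{equation}
If $g'\notin Y$, then Lemma \ref{lemma:stagger}(ii) provides such $y,y'$ with $v\ne0$, and both points \eqref{eq:pair} lie in $Y^*$. If $g'\in Y$ and $\zeta\notin\Gamma'$, take $y=y'=g'$. Both points again lie in $Y^*$, because neither shift is bad.

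Finally, suppose that $g'\in Y$ and $\zeta\in\Gamma'$, so that $z=(g'+\psi(\zeta),\zeta)\in\wt Y$. If $g\notin H_1$, then $z\in Y^*$. Otherwise $g\in X\cap(Y+T)$, and Lemma \ref{lemma:stagger}(iii) gives first $g=0$ and then $g'=0$. Thus $\psi(\zeta)=0$ and $z\in Z$. In either event $z$ belongs to $A$, and so is covered by $A$.
\end{proof}

The auxiliary field can now be removed by means of Section \ref{sect:bounded}.

\begin{lemma}\label{lemma:largerank}
There is an absolute constant $C_1\ge1$ such that $\rho(L^8\times\Z_m^{11})\le C_1$ for every nontrivial group $L$ of odd order, where $m$ is the product of the distinct primes dividing $|L|$.
\end{lemma}

\begin{proof}
Let $m_0=16\cdot756^3$, and suppose first that $m\ge m_0$. By Bertrand's postulate there is an odd prime $P$ with $2m^2\le P^3\le16m^2$. Proposition \ref{prop:union} with $q=P^3$ gives $\rho(L^8\times\Z_m^2\times\Z_P^9)\le8$. Since $756P\le m$, nine applications of Lemma \ref{lemma:exchange} give $\rho(L^8\times\Z_m^{11})\le8\cdot3^9$.

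If $m<m_0$, we apply Proposition \ref{prop:union} to each nontrivial Sylow subgroup $L_p$ of $L$, with $q=p^3$. This gives $\rho(L_p^8\times\Z_p^{11})\le2\sqrt p$. By Lemma \ref{lemma:product}, $\rho(L^8\times\Z_m^{11})\le\prod_{p\mid m}2\sqrt p\le m_0^2$.
\end{proof}

\section{General Groups}\label{sect:general}
We first show that every group of odd order is assembled from one group of the kind in Section \ref{sect:large} and one group of bounded rank. This settles all groups of large exponent. The groups of bounded exponent are then handled by absorbing their small factors into a large one.

\begin{lemma}\label{lemma:decompose}
Every group $G$ of odd order has a subgroup $H$ such that $\rho(H)\le C_1$ and such that $G/H$ has rank at most $27$ and the same exponent as $G$.
\end{lemma}

\begin{proof}
We use the following standard fact, whose proof we include.
\begin{quote}
{\bf Claim:} If $c_1\ge f_1\ge c_2\ge f_2\ge\cdots\ge c_s\ge f_s\ge0$, then $\prod_j\Z_{p^{c_j}}$ has a subgroup isomorphic to $\prod_j\Z_{p^{f_j}}$ with cyclic quotient.

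Proof of Claim: Let $g_1,\ldots,g_s$ be the standard generators, let $g_{s+1}=0$, and put $h_j=p^{c_j-f_j}g_j-g_{j+1}$. Then $p^{f_j}h_j=0$. Suppose that $0\le k_j<p^{f_j}$ for all $j$, and that $i$ is the least index with $k_i\ne0$. The $g_i$-coordinate of $\sum_jk_jh_j$ is $k_ip^{c_i-f_i}$, which is nonzero modulo $p^{c_i}$. So the $h_j$ generate a copy of $\prod_j\Z_{p^{f_j}}$. The quotient is generated by the image of $g_1$.
\end{quote}

Write each nontrivial Sylow subgroup of $G$ as $G_p=\prod_{i=0}^r\Z_{p^{e_i}}$ with $e_0\ge\cdots\ge e_r\ge1$. If $r\le18$, let $H_p=0$. Otherwise write $r=8s+r'$ with $s\ge1$ and $11\le r'\le18$, and let $L_p=\prod_{j=1}^s\Z_{p^{e_{8j}}}$. For each $i\in\{1,\ldots,8\}$, the Claim shows that the product of the factors with indices $i,i+8,\ldots,i+8(s-1)$ contains a copy of $L_p$ with cyclic quotient. The product of the last $r'$ factors contains a copy of $\Z_p^{11}$. Together these copies form a subgroup $H_p\cong L_p^8\times\Z_p^{11}$.

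In both cases $G_p/H_p$ has rank at most $1+8+18=27$, and it retains the factor $\Z_{p^{e_0}}$. The subgroup $H=\prod_pH_p$ is either trivial or of the form treated in Lemma \ref{lemma:largerank}.
\end{proof}

\begin{lemma}\label{lemma:homocyclic}
For every odd prime $p$, every $e\ge0$, and every $r\ge152$, we have $\rho(\Z_{p^e}^r)\le C_1^{8e}$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:largerank} with $L=\Z_p^s$ gives $\rho(\Z_p^{8s+11})\le C_1$ for all $s\ge1$. Choose $j\in\{1,\ldots,8\}$ with $19j\equiv r\pmod8$. Since $r\ge19j$, the integer $r$ is a sum of $j$ integers of the form $8s+11$ with $s\ge1$. Hence $\rho(\Z_p^r)\le C_1^8$ by Lemma \ref{lemma:product}. The group $\Z_{p^e}^r$ has a chain of subgroups with $e$ quotients isomorphic to $\Z_p^r$, so the same lemma gives the result.
\end{proof}

\begin{lemma}\label{lemma:absorb}
For every group $J$ of odd order and every odd prime power $d>1$, there is a $k$ such that $J\times\Z_d^k$ has a full set.
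\end{lemma}

\begin{proof}
Let $d=p^e$. Proposition \ref{prop:union} with $L=\Z_p^2$ and $q=p^3$ gives a full set in $V=\Z_p^{27}$. Each of its points vanishes either on the four coordinates of $u$ or on the four coordinates of $v$. Index these eight coordinates by $\epsilon\in\{0,1\}^3$. Permuting them, we obtain full sets $A_1,A_2,A_3$ in $V$ such that each point of $A_i$ vanishes either on all coordinates with $\epsilon_i=0$ or on all coordinates with $\epsilon_i=1$. Any three points $x\in A_1$, $y\in A_2$, $z\in A_3$ then vanish together at one of the eight coordinates. After translating $A_1$ by $(1,\ldots,1)$, we therefore have
\begin{equation}\label{eq:noAP}
x+z\ne2y\qquad\text{for all }x\in A_1,\ y\in A_2,\ z\in A_3.
\end{equation}

Take one copy of $V$ for each nontrivial AP $(j_1,j_2,j_3)$ in $J$, and let $\Z_p^k$ be the product of these copies. For $j\in J$, define a product set $B_j\subseteq\Z_p^k$ as follows. Its factor in the copy belonging to $(j_1,j_2,j_3)$ is $A_i$ if $j=j_i$, and is $A_1$ if $j$ is not a term of this AP. Each $B_j$ is full, so $\bigcup_{j\in J}\{j\}\times B_j$ covers $J\times\Z_p^k$. By \eqref{eq:noAP}, an AP in this union projects to a trivial AP in $J$. It thus lies in a single set $\{j\}\times B_j$ and is trivial. So $J\times\Z_p^k$ has a full set.

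Multiplying by further copies of $V$, we may assume that $k\ge152$. The group $J\times\Z_d^k$ maps onto $J\times\Z_p^k$ with kernel isomorphic to $\Z_{p^{e-1}}^k$, so it has a full set by Lemmas \ref{lemma:product} and \ref{lemma:homocyclic}.
\end{proof}

We can now prove the main result in its stronger form.

\begin{thm}\label{thm:main2}
There are absolute constants $C_2$ and $n_1$ such that every abelian group $G$ of odd order $|G|\ge n_1$ has a full set of size at most $C_2\sqrt{|G|}$.
\end{thm}

\begin{proof}
If the exponent of $G$ is at least $n_0$, then Lemmas \ref{lemma:product}, \ref{lemma:boundedrank}, and \ref{lemma:decompose} give $\rho(G)\le3^{27}C_1$.

Otherwise $G=\prod_d\Z_d^{r_d}$, where $d$ ranges over the odd prime powers with $1<d<n_0$. Let $J$ be the product of those $\Z_d^{r_d}$ with $r_d<152$. There are only finitely many possible pairs $(J,d)$, and for each of them we fix an integer $k=k(J,d)$ as in Lemma \ref{lemma:absorb}. Both $k$ and $\rho(J\times\Z_d^k)$ are then bounded by an absolute constant. If $|G|$ is sufficiently large, some $d$ has $r_d\ge k(J,d)+152$, and
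\[G\cong(J\times\Z_d^k)\times\Z_d^{r_d-k}\times\prod_{\substack{d'\ne d\\ r_{d'}\ge152}}\Z_{d'}^{r_{d'}}.\]
This product has at most $n_0$ factors. On each factor after the first, $\rho$ is bounded by an absolute constant by Lemma \ref{lemma:homocyclic}. Lemma \ref{lemma:product} now bounds $\rho(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Full sets are complete, so $a(G)\le C_2\sqrt{|G|}$ when $|G|\ge n_1$. For smaller groups, $a(G)\le|G|\le\sqrt{n_1}\sqrt{|G|}$.
\end{proof}

\section{Conclusions}\label{sect:conclusion}
Theorem \ref{thm:main1} and the counting bound show that $a(G)$ has order of magnitude $\sqrt{|G|}$, uniformly over all abelian groups of odd order. In particular $a(\F_q^n)=\Theta(q^{n/2})$ for odd $q$, with constants independent of both $q$ and $n$. Our constant $C$ is effective but very large, and it would be interesting to know how close to the value $2$ from the cyclic case it can be brought. Some restriction on the group is necessary, since $\Z_2^n$ contains no progression with three distinct terms and its only maximal progression-free subset is the whole group. We have not determined the correct order of magnitude for general groups of even order.

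\end{document}
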